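\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,tikz}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title{A short proof of the product formulas for trimmed Aztec rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai showed that the matching numbers of six families of subgraphs of a periodic grid are products of powers of $2$, $3$, $5$ and $11$, and deduced a conjecture of Ciucu on trimmed Aztec rectangles. We give a short proof of these results. The six families become one, and the forced edges needed for graphical condensation are found once and for all inside a single triangle. The induction starts from regions of at most four triangles and needs no computer.

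\bigskip\noindent\textbf{Keywords:} perfect matching, Aztec rectangle, graphical condensation, zigzag path.
\end{abstract}

\section{Introduction and main results}

Let $\Lambda$ be the lattice generated by $(2,2)$ and $(2,-2)$. The grid $B$ is the square grid on $(\Z+\frac12)^2$ without the vertical edges whose midpoints lie in $\Lambda+(\pm\frac12,0)$. The points of $\Lambda$ are the centers of the ``crosses'' of \cite{Lai}. A vertex $(x,y)$ is \emph{black} if $x+y$ is even, and \emph{white} otherwise. We write $\M(G)$ for the number of perfect matchings of $G$.

The \emph{Aztec rectangle} $AR_{m,n}$ is induced by the vertices of $B$ in a closed rectangle with integer corners and sides $m(1,-1)$ and $n(1,1)$. Lai \cite{Lai} studied three ways of trimming it by zigzag cuts. He specifies the exact positions of all his cuts by figures. We specify them in words, with conventions reconstructed from his text.

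Place the east corner of $AR_{2b+2a-2,\,2b+4a-2}$ at $(2,0)$ and add a vertex at the left end of each row. Keep the rows with $-4a<y<2a$, and delete the 1st, 5th, 9th, \dots\ vertices from the right in the top and bottom rows. The result is $TR_{a,b}$.

\begin{thm}[{\cite[Theorem 1.1]{Lai}}]\label{TR}
If $a\ge1$ and $b\ge 2a$, then $\M(TR_{a,b})=10^{2a^2}\,11^{2\fl{a^2/4}}$.
\end{thm}

Now let $m\le n$, and take either $AR_{2m,2n}$ with east corner $(2,0)$, or $AR_{2m-1,2n-1}$ with east corner $(-1,0)$. Delete the top $h_1$ rows and the 4th, 8th, \dots\ vertices from the right in the next row. Likewise, delete the bottom $h_2$ rows and the 4th, 8th, \dots\ vertices from the left in the next row. Each cut is meant to remove a corner, so $h_1$ and $h_2$ are nonnegative and less than the first index of the rectangle. The resulting graphs are $TA_{m,n}^{h_1,h_2}$ and $TB_{m,n}^{h_1,h_2}$, respectively.

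Let $\gamma_s$ be the sequence of period $6$ with $(\gamma_0,\dots,\gamma_5)=(1,3,1,1,1,2)$, and put
\begin{gather*}
g(a,b,c)=(b-a)(b-c)+\fl{(a-c)^2/3},\qquad q(a,b,c)=\fl{(a-b+c)^2/4},\\
\alpha(a,b,c)=\gamma_{-(3b+a-c)},\qquad \beta(a,b,c)=\gamma_{3b+a-c}.
\end{gather*}
We omit the arguments when they are $(a,b,c)$. Let $\tau(h,h')$ be half the sum of those of $h,h'$ that are even.

\begin{thm}[{\cite[Theorem 1.3]{Lai}}]\label{TAB}
Put $c_i=\fl{(h_i+1)/2}$ and suppose that $c_1+c_2=2(n-m)$.
\begin{enumerate}
\item[(a)] $\M(TA_{m,n}^{h_1,h_2})=\alpha\,2^{g(a,b,c+1)}3^{\tau(h_1,h_2)}5^{g}11^{q}$, where $(a,b,c)=(m+1-c_1,\,n+1-c_1,\,c_2)$.
\item[(b)] $\M(TB_{m,n}^{h_1,h_2})=\beta\,2^{g(a,b,c-1)}3^{\tau(h_1+1,h_2+1)}5^{g}11^{q}$, where $(a,b,c)=(m-c_1,\,n-c_1,\,c_2)$.
\end{enumerate}
\end{thm}

In particular no prime above $11$ occurs, as Ciucu had conjectured. In \cite{Lai}, part (b) is printed with the parameters of part (a). This is an index shift: for $m=n=1$ and $h_1=h_2=0$ the graph is a $4$-cycle, while the printed formula gives $40$.

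Both theorems rest on Lai's key result, the enumeration of six families of graphs (Theorem~\ref{six} below). His proof follows the method of Ciucu and Lai \cite{CL}. It derives six recurrences by Kuo's condensation \cite{Kuo}, with the forced edges read from a separate picture for each family and configuration. It then runs an induction over several subdomains, and checks the base cases by computer. Lai and Musiker \cite{LM2}, building on \cite{LM1}, identified $B$ with a brane tiling of the $dP_3$ quiver and obtained weighted versions of the formulas as cluster variables. Berggren, Borodin and George \cite{BBG} study regions of this kind on general periodic graphs, and find their inverse Kasteleyn matrices. We have not been able to consult the related preprint \cite{Tau}.

We also use Kuo's condensation, as our only outside ingredient. From \cite{LM1,LM2} we borrow the encoding of a region by six signed lengths, the color rule on its boundary, and the three-parameter shape of the answer. Counting sign changes, as we do in Section 3, is a device familiar from the cohomology of line bundles on toric surfaces. What is new is one peeling lemma (Lemma~\ref{peel}), valid for every side of every region, including sides that shrink to nothing. It gives a single recurrence for all the families, and this recurrence holds all the way down to regions of four triangles.

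Section 2 merges the six families into one. Sections 3 and 4 establish the recurrence for the graphs and for the formula. Section 5 carries out the induction, and Section 6 derives Theorems~\ref{TR} and~\ref{TAB}.

\section{The six families of graphs}

Put $\vv_1=(2,-2)$, $\vv_2=(-2,-2)$, $\vv_3=(-4,0)$ and $\vv_{i+3}=-\vv_i$. Indices are taken modulo $6$, and $\vv_{i-1}+\vv_{i+1}=\vv_i$. The \emph{lattice lines} are the lines through points of $\Lambda$ in these directions. They cut the plane into \emph{triangles}. A segment parallel to $\vv_1$, $\vv_2$ or $\vv_3$ has \emph{type} $1$, $2$ or $3$.

Move the black vertices in $\Lambda+(\frac32,\frac12)$ and $\Lambda+(\frac52,-\frac12)$ vertically onto the nearest horizontal lattice line. Then every edge lies in a triangle, and up to a half-turn every triangle looks like Figure~\ref{tri}. Adjacent triangles are related by a half-turn, so \emph{along a common side, the primed vertex of each is the unprimed vertex of the other}. Note that each lattice line carries vertices of one color only, and that no vertex lies on two lattice lines.

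\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.25,
 B/.style={circle,draw,fill=black,inner sep=1.8pt},
 W/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw[dotted] (0,0)--(4,0)--(2,2)--cycle;
\node[W,label=above left:$o$] (o) at (2.5,.5) {};
\node[B,label=below:$t$] (t) at (1.5,0) {};
\node[B,label=below:$t'$] (tt) at (2.5,0) {};
\node[W,label=above left:$w$] (w) at (1.5,1.5) {};
\node[W,label=above left:$w'$] (ww) at (.5,.5) {};
\node[B,label=above right:$r$] (r) at (2.5,1.5) {};
\node[B,label=above right:$r'$] (rr) at (3.5,.5) {};
\draw[thick] (o)--(t)--(w)--(r)--(o) (ww)--(t) (o)--(tt) (o)--(rr);
\end{tikzpicture}
\caption{The triangle with corners $(0,0)$, $(4,0)$, $(2,2)$. Its edges are the $4$-cycle $o\,t\,w\,r$ and $or'$, $ot'$, $tw'$. The sides $rr'$, $ww'$, $tt'$ have types $1$, $2$, $3$.}\label{tri}
\end{figure}

If the two vertices on one side of a triangle have no neighbors outside the triangle, then the following edges are forced:
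\begin{equation}\label{forced}
r'o,\ rw\ \text{ (type 1)};\qquad w't,\ wr\ \text{ (type 2)};\qquad t'o\ \text{ (type 3)}.
\end{equation}

Let $\mathcal C$ be a simple polygon along lattice lines, with each side colored black or white. Let $G(\mathcal C)$ be induced by the vertices inside $\mathcal C$, together with the vertices on each side that have the color of that side.

A \emph{contour} is a vector $\ell\in\Z^6$ with $\sum\ell_i\vv_i=0$. We draw it from a point of $\Lambda$ as the closed path with sides $\ell_1\vv_1,\dots,\ell_6\vv_6$. Side $i$ is white if $\ell_i>0$ and black if $\ell_i<0$. We say that $\ell$ \emph{alternates} if $\ell_i\ell_{i+1}<0$ for all $i$. It is \emph{admissible} if it does not alternate and $|\sum\ell_i|\le1$, and \emph{balanced} if $\sum\ell_i=0$. The balanced contours are
\begin{equation}\label{pk}
\ell=(p_1+k,\ p_2-k,\ p_3+k,\ p_1-k,\ p_2+k,\ p_3-k),\qquad p_1+p_2+p_3=0,
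\end{equation}
with integer $p_i$ and $k$. By rotating or reversing the indices, and possibly negating $\ell$, a balanced admissible contour is brought to the \emph{normal form}
\begin{equation}\label{normal}
p=(\lambda,\,-\lambda-\mu,\,\mu),\qquad \lambda\ge\mu\ge0,\qquad 0\le k\le\lambda+\mu .
\end{equation}

\begin{lem}\label{simple}
A nonzero balanced admissible contour is a simple polygon.
\end{lem}

\begin{proof}
Suppose that sides $i-1$ and $i+1$ meet although $\ell_i\ne0$, say $\ell_i<0$. Then $\ell_{i\pm1}\ge-\ell_i$. Since $\ell_{j-1}+\ell_j+\ell_{j+1}=(-1)^jk$ for all $j$, it follows that $\ell_{i\pm2}<0<\ell_{i+3}$, so $\ell$ alternates. Opposite sides are collinear only if some $p_i$ vanishes, that is, $\mu=0$ in \eqref{normal}. In that case sides $3$ and $6$ run in the same direction with a gap of $\lambda-k\ge0$ steps, and they are consecutive if the gap is $0$.
\end{proof}

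We write $G(\ell)$ for the graph of this polygon, and let $G(0)$ be empty. We will see after Lemma~\ref{peel} that no edge of $G(\ell)$ leaves the polygon.

Let $a,b,c$, $d=2b-a-2c$ and $e=3b-2a-2c$ be nonnegative integers, and put $f=c+d-a$. Lai's three polygons $\mathcal C^{(i)}(a,b,c)$ are those of the balanced admissible contours
\[
\ell^{(1)}=(a,-b,c,d,-e,f),\quad \ell^{(2)}=(f,a,-b,c,d,-e),\quad \ell^{(3)}=(-b,c,d,-e,f,a).
\]
The graph $F^{(i)}_{a,b,c}$ is $G(\ell^{(i)})$ with the forced edges \eqref{forced} along the boundary removed, together with their endpoints. The graph $A^{(i)}_{a,b,c}$ is obtained in the same way after reversing the colors of all sides, which replaces $\ell_j$ by $-\ell_{j+3}$.

To compare with \cite{Lai}, start from the vertices strictly inside the polygon in the undeformed grid. The sides along which Lai removes vertices are exactly the black sides of type 1 and the white sides of type 2. There the removal takes $o,w$, respectively $t,r$, from each boundary triangle. His zigzag cuts start at acute corners and take every fourth vertex of the outermost row. This vertex is $o$ on a black side and $t$ on a white side.

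\begin{thm}[{\cite[Theorem 2.1]{Lai}}]\label{six}
Put $\kappa=\fl{(a-c+1)/3}$. Then
\[
\M(A^{(i)}_{a,b,c})=\alpha\,2^{x_i}5^g11^q,\qquad \M(F^{(i)}_{a,b,c})=\beta\,2^{y_i}5^g11^q,
\]
where
\begin{align*}
x_1&=g(a,b,c+1), & x_2&=g(a,b,c-1)-\kappa+a-b, & x_3&=g(a,b,c-1)-\kappa,\\
y_1&=g(a,b,c-1), & y_2&=g(a,b,c+1)+\kappa-a+b, & y_3&=g(a,b,c+1)+\kappa.
\end{align*}
\end{thm}

These six formulas are cases of one. For $\ell$ as in \eqref{pk}, put $N=\frac12(p_1^2+p_2^2+p_3^2)$ and $\sigma=\sum i\ell_i\bmod 6$. Thus $\sigma\equiv p_1-p_3\pmod 3$ and $\sigma\equiv k\pmod 2$. Define
\[
\Phi(\ell)=\gamma_\sigma\,2^{\fl{(N+p_1-p_2+1)/3}}\,5^{\fl{N/3}}\,11^{\fl{k^2/4}}.
\]

\begin{thm}\label{main}
$\M(G(\ell))=\Phi(\ell)$ for every balanced admissible contour $\ell$.
\end{thm}

Up to conventions, this is the unweighted Model 3 formula of \cite{LM2}.

\section{A recurrence for $\M(G(\ell))$}

We use the following form of Kuo's theorem.

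\begin{thm}[Kuo \cite{Kuo}]\label{kuo}
Let $G$ be a bipartite graph embedded in a disk. Let $z_1,z_2,z_3,z_4$ be vertices of alternating colors that can be joined to the boundary, in this cyclic order, by disjoint arcs avoiding the rest of $G$. Then
\begin{multline*}
\M(G)\M(G-\{z_1,z_2,z_3,z_4\})\\
=\M(G-\{z_1,z_2\})\M(G-\{z_3,z_4\})+\M(G-\{z_1,z_4\})\M(G-\{z_2,z_3\}).
\end{multline*}
\end{thm}

We also use the standard \emph{splitting principle}. Suppose that an induced subgraph $H$ of $G$ has equally many vertices of both colors, and that those of one color have no neighbors outside $H$. Then they must be matched with all the remaining vertices of $H$, so $\M(G)=\M(H)\M(G-H)$.

We first describe $G(\ell)$ in a way that is insensitive to degenerate shapes. For any contour $\ell$, let $L_i$ be the line of side $i$, directed by $\vv_i$; it is defined even if $\ell_i=0$. Let $\eta_i(P)$ be the signed distance of $P$ from $L_i$, positive on the left, and scaled so that consecutive lattice lines are at distance $1$. Then $\eta_i+\eta_{i+3}$ is an integer constant. Also
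\begin{equation}\label{eta}
\eta_i-\eta_{i-1}-\eta_{i+1}=\ell_i,
\end{equation}
because the left side is constant and equals $\ell_i$ at the start of side $i$.

For a vertex $P$, let $s_i(P)$ be the sign of $\eta_i(P)$, where zero counts as $+$ if $P$ is white and as $-$ if $P$ is black. No edge crosses a lattice line, so
\begin{equation}\label{mono}
s_i(Q)\le s_i(P)\quad\text{whenever a black vertex $Q$ is adjacent to a white vertex $P$.}
\end{equation}

\begin{lem}\label{signs}
If $\ell$ is admissible, the cyclic sequence $s_1(P),\dots,s_6(P)$ has two or four sign changes for every vertex $P$. If $\ell$ is also balanced, the vertices with four changes are those of $G(\ell)$.
\end{lem}

\begin{proof}
At most one of any three consecutive $\eta_i(P)$ vanishes. With six changes, \eqref{eta} would therefore make $\ell$ alternate. With no change, \eqref{eta} would give $|\sum\ell_i|=\sum_{i=1}^3|\eta_i+\eta_{i+3}|\ge2$, since at least two of these three integers would be nonzero.

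Now let a point move in the plane. Far away it has two sign changes. Crossing $L_i$ alters this number only where $\eta_{i-1}$ and $\eta_{i+1}$ have the same sign. By \eqref{eta}, this happens exactly on side $i$, and the number is then larger by $2$ on the left of the contour. So off the contour the number of changes is $2$ plus twice the winding number. Hence the polygon of Lemma~\ref{simple} is counterclockwise, and its interior has four changes. By our convention for zero, a vertex on a side counts as interior exactly when it has the color of that side.
\end{proof}

For every admissible $\ell$ we may therefore define $G(\ell)$ as the graph induced by the vertices with four sign changes.

Let $\delta_i\in\Z^6$ have entries $1,-1,1$ in positions $i-1,i,i+1$, and zeros elsewhere. If $\ell_i\neq0$, we \emph{push} side $i$ by moving $L_i$ one unit inward. This replaces $\ell$ by $\ell'=\ell+\delta_i$ for a white side, and by $\ell'=\ell-\delta_i$ for a black side. If $\ell'$ alternates, then $\ell$ has the same signs as $\ell'$. So a push preserves admissibility as long as $|\sum\ell'_j|\le1$.

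A push sweeps out a trapezoid of $2|\ell_i|-1$ triangles whose long base is side $i$. Call the $|\ell_i|$ triangles resting on side $i$ \emph{outer}. In each outer triangle we mark a \emph{pivot}, namely the vertex underlined in the following table. The row is given by the type of side $i$. The column depends on whether the two vertices on the base of the triangle are absent from $G(\ell)$ or present. In every case the color of the pivot is opposite to that of side $i$.
\[
\begin{array}{c|c|cc}
 & \text{base absent} & \multicolumn{2}{c}{\text{base present}}\\
\text{base} & \text{path} & \text{forced edges} & \text{path}\\ \hline
rr' & t'\,o\,\underline{t}\,w & r'o,\ rw & t\,\underline{w'}\\
ww' & t\,\underline{o}\,r & w't,\ wr & \underline{t'}\,o\,r'\\
tt' & r'\,o\,\underline{r}\,w & t'o & r\,\underline{w}\,t\,w'
\end{array}
\]

\begin{lem}[Peeling]\label{peel}
Let $\ell'$ come from $\ell$ by pushing side $i$, where both are admissible, and let $z$ be the pivot of an outer triangle. Then $G(\ell')\subset G(\ell)$, the vertex $z$ lies in $G(\ell)$ but not in $G(\ell')$, and
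\[
\M(G(\ell)-z-Y)=\M(G(\ell')-Y)
\]
for every set $Y$ of vertices of $G(\ell')$.
\end{lem}

\begin{proof}
Let side $i$ be white. For a black side, exchange the colors and the signs; the table covers both cases.

\emph{The vertices lost.} The push turns $s_i$ from $+$ to $-$ at the vertices of the strip $0\le\eta_i\le1$, except for black ones with $\eta_i=0$ and white ones with $\eta_i=1$. No other sign changes. In this strip $s_{i-1}=s_{i+1}=+$ is impossible, since \eqref{eta} would give $\ell_i<1$. So the number of sign changes drops by $2$ on the set $X$ of affected vertices with $s_{i-1}=s_{i+1}=-$, and is unaltered elsewhere. By Lemma~\ref{signs}, $X\subset G(\ell)$ and $G(\ell')=G(\ell)-X$. Explicitly, $X$ consists of the vertices inside the trapezoid, the white vertices on its long base, and the black vertices on its other sides.

\emph{A white vertex $P\in X$ has no neighbor in $G(\ell)-X$.} Let $Q$ be such a neighbor. By \eqref{mono}, $s_{i\pm1}(Q)=-$, and $s_i(Q)=-$ after the push. As $Q\notin X$, we also have $s_i(Q)=-$ before it. Four changes at $Q$ then require $(s_{i+2},s_{i+3},s_{i+4})(Q)=(+,-,+)$. Hence $s_{i+2}(P)=s_{i+4}(P)=+$, and so $s_{i+3}(P)=+$, because $P$ does not have six changes. Thus $\eta_i$ and $\eta_{i+3}$ are both $\ge0$ at $P$ and both $\le0$ at $Q$. Their sum is constant, so $P$ and $Q$ both lie on $L_i$. This is impossible, as their colors differ.

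\emph{The graph on $X-z$ has exactly one perfect matching.} Call the side of a triangle parallel to $L_i$ its base. Along the trapezoid, the base vertices are alternately absent from $X$ and present in $X$. Where they are present, they force the edges \eqref{forced} within $X$. Once these edges are removed, each triangle contributes the path shown in the table. Consecutive paths join end to end, because gluing exchanges primed and unprimed vertices. At either end of the trapezoid a white terminal vertex is dropped, since it is not in $X$. So $X$ consists of forced edges and one induced path with two black ends. Deleting the black vertex $z$ from this path leaves a unique perfect matching.

The splitting principle, applied to $X-z$, completes the proof.
\end{proof}

Any nonzero side of a balanced admissible contour can be pushed. By the second step of the proof, the edges of $G(\ell)$ at a vertex on that side stay in its trapezoid. So no edge of $G(\ell)$ leaves the polygon.

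Consider the following recurrence, for four indices $i,j,i',j'$ in cyclic order:
\begin{equation}\tag{R}\label{R}
\begin{split}
\Psi(\ell)\,\Psi(\ell+\delta_i+\delta_{i'}-\delta_j-\delta_{j'})
={}&\Psi(\ell+\delta_i-\delta_j)\,\Psi(\ell+\delta_{i'}-\delta_{j'})\\
&+\Psi(\ell+\delta_i-\delta_{j'})\,\Psi(\ell+\delta_{i'}-\delta_j).
\end{split}
\end{equation}

\begin{lem}\label{rec}
Let $\ell$ be balanced and admissible, with white sides $i,i'$ and black sides $j,j'$ in the cyclic order $i,j,i',j'$. Suppose that these sides can be pushed one after another, alternating in color, so that each still has positive length and its original color when its turn comes. Then $\Psi=\M(G(\cdot))$ satisfies \eqref{R}. The five other contours in \eqref{R} are balanced and admissible, and their graphs have fewer vertices than $G(\ell)$.
\end{lem}

\begin{proof}
Since the colors alternate, all the contours met are admissible. The same is true if we push only one white and one black side.

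At the $n$th push, choose an outer triangle $\Delta_n$, with pivot $z_n$. Pushing one of the four sides can only shorten the other three. So $\Delta_n$ rests on the original side, and it remains outer if some earlier pushes are omitted. By repeated use of Lemma~\ref{peel}, deleting all four pivots, or two of opposite colors, has the same effect on $\M$ as pushing the corresponding sides.

It remains to check the hypothesis of Theorem~\ref{kuo}. The triangles $\Delta_n$ are distinct, since their central vertices are lost in different pushes. Delete the endpoints of the forced edges listed in the table for each $\Delta_n$. These vertices are not pivots, and their deletion changes none of the six matching numbers. Figure~\ref{tri} shows that $z_n$ can now be joined to the base of $\Delta_n$ by an arc within $\Delta_n$ that avoids the graph. If the base is absent, cross the former $4$-cycle to its missing vertex. If it is present, move to the nearest deleted vertex and follow the deleted edges. By Lemma~\ref{simple}, the four arcs reach the boundary of a disk in the cyclic order $i,j,i',j'$.
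\end{proof}

\section{The recurrence for the function $\Phi$}

\begin{lem}\label{phi}
The function $\Phi$ satisfies \eqref{R} for every balanced $\ell$ and all $i,j,i',j'$ in cyclic order.
\end{lem}

\begin{proof}
For $s\equiv0,1,2\pmod3$, let $\xi_s=1,\frac15,\frac25$ and $\rho_s=5,1,2$, respectively. Let $\omega_s$ be $1$ for even $s$ and $11$ for odd $s$. Since $N\equiv\sigma^2$ and $p_1-p_2\equiv-\sigma\pmod3$, removing the floors gives
\[
\Phi(\ell)=2^{(p_1-p_2)/3}\,Q(\ell)\,\theta_\sigma,\qquad\text{where}\quad Q(\ell)=10^{N/3}11^{k^2/4},\quad \theta_s=\gamma_s\,\xi_s^{1/3}\omega_s^{-1/4}.
\]
In each of the three products in \eqref{R}, the two arguments have the same sum. So the factor $2^{(p_1-p_2)/3}$ cancels.

The three products correspond to the three ways of splitting the four indices into pairs. As $\log Q$ is a quadratic form, $Q$ contributes a common factor times $E_{ii'}E_{jj'}$, $E_{ij'}E_{i'j}$ and $E_{ij}E_{i'j'}$, respectively, where $E_{ij}=1/Q(\delta_i-\delta_j)$. When $i$ and $j$ are at cyclic distance $1,2,3$, the contour $\delta_i-\delta_j$ has $(N,k^2)=(1,1),(1,0),(0,1)$. So the $E_{ij}$ are proportional to $1$, $11^{1/4}$, $10^{1/3}$. Finally, adding $\delta_i$ adds $i$ to $\sigma$.

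Up to rotation, the four indices are $\{0,1,2,3\}$, $\{0,1,2,4\}$ or $\{0,1,3,4\}$. For a suitable $s$, the recurrence accordingly reads
\begin{align*}
11^{1/2}\,\theta_{s-1}\theta_{s+1}&=\theta_{s-2}\theta_{s+2}+10^{1/3}\,\theta_s^2,\\
10^{1/3}\,\theta_s\theta_{s+3}&=\theta_{s-1}\theta_{s-2}+\theta_{s+1}\theta_{s+2},\\
10^{2/3}\,\theta_{s-1}\theta_{s+1}&=\theta_{s+3}^2+11^{1/2}\,\theta_s^2.
\end{align*}
Using $\rho_s^3\,\xi_{s-1}\xi_{s+1}=10\,\xi_s^2$ and $\omega_s\omega_{s+1}=11$, these become
\begin{align*}
\omega_s\gamma_{s-1}\gamma_{s+1}&=\gamma_{s-2}\gamma_{s+2}+\rho_s\gamma_s^2,\\
\rho_s\gamma_s\gamma_{s+3}&=\gamma_{s-1}\gamma_{s-2}+\gamma_{s+1}\gamma_{s+2},\\
(10/\rho_s)\,\gamma_{s-1}\gamma_{s+1}&=\gamma_{s+3}^2+\omega_{s+1}\gamma_s^2.
\end{align*}
For $s=0,\dots,5$ they say
\[
\begin{array}{llllll}
6=1+5, & 11=2+9, & 3=1+2, & 11=6+5, & 2=1+1, & 11=3+8;\\
5=2+3, & 3=2+1, & 4=3+1, & 5=3+2, & 3=1+2, & 4=1+3;\\
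12=1+11, & 10=1+9, & 15=4+11, & 2=1+1, & 20=9+11, & 5=1+4.
\end{array}\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{six}}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the number of vertices of $G(\ell)$. Let $(\lambda,\mu,k)$ be the normal form \eqref{normal} of $\ell$.

\emph{Suppose that $\lambda+\mu\ge2$.} The hypothesis of Lemma~\ref{rec} is invariant under the operations leading to the normal form. It is met as follows:
\[
\begin{array}{l|c|l}
\text{case} & \text{order of pushes} & \text{lengths of the sides at their turns}\\ \hline
k>\mu & 3,6,1,2 & \mu+k,\ \ k-\mu,\ \ \lambda+k-1,\ \ \lambda+\mu+k-2\\
k\le\mu,\ k<\lambda & 1,2,4,5 & \lambda+k,\ \ \lambda+\mu+k-1,\ \ \lambda-k,\ \ \lambda+\mu-k-1\\
k=\mu=\lambda & 1,5,3,2 & 2k,\ \ k,\ \ 2k,\ \ 3k-2
\end{array}
\]
All these lengths are positive. Since $\Phi>0$, Lemmas~\ref{rec} and~\ref{phi} and the induction hypothesis give $\M(G(\ell))=\Phi(\ell)$.

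\emph{Suppose that $\lambda+\mu\le1$.} For $\ell=0$ both sides equal $1$. Otherwise, in the original labeling, $p$ is a permutation of $(1,-1,0)$ and $|k|\le1$.

Call a triangle with one white and one black side on the boundary an \emph{ear}. Its edges must cover exactly one of the two vertices on its third side. By Figure~\ref{tri}, if the types of its white and black sides are $(1,2)$, $(3,2)$ or $(1,3)$, then it can cover either one, in one way each; we call it \emph{free}. In the other three cases it covers its unprimed vertex, in one way. In our polygons the white side of an ear is the one whose type $n$ has the larger $p_n$. So an ear attached along a side of type $n$ is free exactly when $\epsilon_n=1$, where
\[
\epsilon_1=[p_3>p_2],\qquad \epsilon_2=[p_1>p_3],\qquad \epsilon_3=[p_1>p_2].
\]
If $k=0$, the polygon consists of two ears glued along the type $n$ with $p_n=0$, and $\M=1+\epsilon_n$.

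If $k=\pm1$, it consists of a central triangle and three ears. The central triangle covers $o$ and one vertex on each of its sides, by one of
\[
\{ot,wr\},\ \{or,wt\},\ \{or',wt\},\ \{or,w't\},\ \{ot',wr\},\ \{or',w't\}.
\]
It may cover a primed vertex only next to a free ear. Thus $\M=2+\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_1\epsilon_2$. The resulting values agree with $\Phi$:
\[
\begin{array}{c|cccccc}
p&(1,-1,0)&(1,0,-1)&(0,1,-1)&(-1,1,0)&(-1,0,1)&(0,-1,1)\\ \hline
k=0&2&2&1&1&1&2\\
k=\pm1&6&4&3&2&3&4
\end{array}\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Put $u=a-c$. The contour $\ell^{(1)}$ has $p=(b-c,\,a+c-2b,\,b-a)$ and $k=a-b+c$. The contours $\ell^{(2)}$ and $\ell^{(3)}$ are its cyclic shifts. So all three have
\[
N=3(b-a)(b-c)+u^2,\qquad k^2=(a-b+c)^2,\qquad \sigma\equiv3b+a-c,
\]
while $p_1-p_2$ equals $3(b-a)+2u$, $-u$ and $3(a-b)-u$, respectively. Reversing the colors negates $p$ and $\sigma$ and fixes $k$. Substitute these values into $\Phi$, and use
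\[
\fl{(u^2\pm u+1)/3}=\fl{(u\pm1)^2/3}\mp\fl{(u+1)/3}.
\]
This gives the six formulas.
\end{proof}

\section{Proofs of Theorems \ref{TR} and \ref{TAB}}

As in \cite{Lai}, we split off pieces until only the graphs of Section 2 remain.

\begin{proof}[Proof of Theorem \ref{TR}]
Let $\mathcal H$ be the hexagon that starts at $(4,0)$ and goes $a$ steps northwest, $b$ west, $2a$ southwest, $a$ southeast, $b$ east and $2a$ northeast. Color its sides alternately, beginning with black. Then $TR_{a,b}$ is $G(\mathcal H)$ with the forced edges \eqref{forced} along the boundary removed.

Cut $\mathcal H$ along the lines of type 1 through its top left and bottom right corners. Color each cut white as seen from the west and black as seen from the east. The western piece is the contour $\ell=(a,0,-2a,3a,-2a,0)$, and the eastern piece is $-\ell$. Between them lies a parallelogram of width $b-2a$, with black bottom and left sides and white top and right sides. Cut it further into unit rhombi colored in the same way. Each rhombus consists of one free ear and one ear that is not free, so it has exactly one perfect matching.

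Thus every piece has a perfect matching. By \eqref{mono}, the splitting principle applies to each cut. The contour $\ell$ has $p=(2a,-a,-a)$, $k=-a$, $N=3a^2$ and $\gamma_{\pm\sigma}=1$. Hence
\[
\M(TR_{a,b})=\Phi(\ell)\Phi(-\ell)=2^{a^2+a}\,2^{a^2-a}\,5^{2a^2}\,11^{2\fl{a^2/4}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TAB}]
We treat both graphs together, in the undeformed grid. Number the vertices of each row of the rectangle from the right. For $1\le j\le c_1$, let $S_j$ consist of the surviving vertices numbered $4j-3,\dots,4j$ in the rows with $y>0$, together with vertex $4j-3$ of the row $y=-\frac12$. These strips are translates of one another.

Within a strip, label the vertices of each row $1,2,3,4$ from the right, and label the bottom vertex $2$. The top row lacks vertex $4$, and vertex $i$ lies above vertex $i+1$ of the next row. Call a row \emph{open} if $y\equiv\frac32\pmod2$. Below an open row all vertical edges are present. Below any other row, the edge under vertex $1$ is present and the edge under vertex $3$ is missing.

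Each strip has equally many odd and even labels. Once the earlier strips are removed, its odd vertices have no neighbors outside it. So the strips split off one after another.

To match a strip, work downward. In the top row we may match $1$ downward and $2$ with $3$. If that row is open, we may instead match $3$ downward and $1$ with $2$, or match all three downward. Each choice has a unique completion, in which every later row matches only its vertex $1$ downward. So $\M(S_j)$ is $3$ if the top row is open, and $1$ otherwise. The top row is open when $h_1$ is even for $TA$, and when $h_1$ is odd for $TB$.

The lower corner is treated in the same way, after a half-turn. The two sets of strips occupy different rows, and together they contribute $3^{\tau(h_1,h_2)}$ for $TA$ and $3^{\tau(h_1+1,h_2+1)}$ for $TB$.

In what remains, the northeast side has moved $c_1$ steps west, and is joined to the east corner by a zigzag cut of $c_1$ steps. The southwest side has changed likewise, with $c_2$ steps. After a half-turn, this graph is $A^{(1)}_{m+1-c_1,\,n+1-c_1,\,c_2}$ in case (a) and $F^{(1)}_{m-c_1,\,n-c_1,\,c_2}$ in case (b). Here the hypothesis $c_1+c_2=2(n-m)$ is exactly the relation $d=2b-a-2c$. Theorem~\ref{six} finishes the proof.
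\end{proof}

\begin{thebibliography}{9}

\bibitem{BBG}
T. Berggren, A. Borodin and T. George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896 (2026).

\bibitem{CL}
M. Ciucu and T. Lai, \emph{Proof of Blum's conjecture on hexagonal dungeons}, J. Combin. Theory Ser. A \textbf{125} (2014), 273--305.

\bibitem{Kuo}
E. H. Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. \textbf{319} (2004), 29--57.

\bibitem{Lai}
T. Lai, \emph{On the numbers of perfect matchings of trimmed Aztec rectangles}, arXiv:1504.00291 (2015). Published as \emph{Perfect matchings of trimmed Aztec rectangles}, Electron. J. Combin. \textbf{24}(4) (2017), \#P4.19. Our references are to the 2015 version.

\bibitem{LM1}
T. Lai and G. Musiker, \emph{Beyond Aztec castles: toric cascades in the $dP_3$ quiver}, Comm. Math. Phys. \textbf{356} (2017), 823--881; arXiv:1512.00507.

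\bibitem{LM2}
T. Lai and G. Musiker, \emph{Dungeons and dragons: combinatorics for the $dP_3$ quiver}, Ann. Comb. \textbf{24} (2020), 257--309; arXiv:1805.09280.

\bibitem{Tau}
\emph{Tau functions in the dimer model}, preprint, arXiv:2612.18992 (2026).

\end{thebibliography}
\end{document}
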